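\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Cycle Structure of Networks with Bounded In-Degree]{The Cycle Structure of Boolean Networks with Bounded In-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic question about a Boolean network is how much of its dynamics is
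dictated by its dependency graph. We determine which cycle structures
with a bounded number of limit cycles occur on dependency graphs of
bounded in-degree. There is only one obstruction: the number of
transient states must be either zero or exponential in the number $n$
of nodes. Subject to this condition, the lengths of the limit cycles
can be prescribed exactly. In particular, for every $n$ there is a
Boolean network whose phase space is a single cycle of length $2^n$ and
in which every node has at most $d$ inputs, where $d$ is an absolute
constant. This disproves a conjecture of Aracena and Zapata, according
to which some node must have linearly many inputs. For invertible
networks, we also determine when the inverse can have bounded in-degree
as well. The results hold over every finite alphabet.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
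\section{Introduction}

The wiring of a network is usually much easier to observe than its
long-term behavior, and so one wants to know what the wiring says about
the behavior. For some families of Boolean networks it says a great
deal. Jarrah, Laubenbacher and Veliz-Cuba \cite{JLV} computed the cycle
structure of a strongly connected conjunctive network from its
dependency graph, and bounded it for all other conjunctive networks.
When the coordinate functions are arbitrary, the most basic structural
assumption is that every node has few inputs. Since the work of
Kauffman \cite{Kau}, this assumption has been associated with short
limit cycles and orderly dynamics. In this paper we study which cycle
structures it actually excludes.

Let $A$ be an alphabet with $q\ge 2$ elements. A \emph{network} on $n$
nodes is a map
\[
f=(f_1,\dots,f_n):A^n\longrightarrow A^n,
\]
and it is \emph{Boolean} if $q=2$. Its \emph{dependency graph} $\dd(f)$
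has an edge $i\to j$ whenever $f_j$ depends on $x_i$. The \emph{degree}
$\deg f$ is the largest in-degree in $\dd(f)$. The \emph{phase space}
$\s(f)$ has an edge from each state $x\in A^n$ to $f(x)$, and its
directed cycles are the \emph{limit cycles} of $f$. Following
\cite{JLV}, we record them in the \emph{cycle structure}
\[
\cc(f)=\sum_{i\ge1}C(f)_i\,\cc_i,
\]
where $C(f)_i$ counts the limit cycles of length $i$. A state on a
limit cycle is \emph{periodic}, and any other state is
\emph{transient}. We write $\Delta(f)$ for the number of transient
states. The network is \emph{Hamiltonian} if $\cc(f)=\cc_{q^n}$.

\begin{example}\label{ex:run}
Let $A=\{0,1,2,3\}$ and $n=3$, with indices taken modulo $3$. Put
$f_i(x)=x_i+x_{i-1}\bmod 3$ if neither $x_i$ nor $x_{i-1}$ is $3$, and
$f_i(x)=x_i$ otherwise. Then $\deg f=2$. The $27$ states without the
letter $3$ contribute $\cc_1+\cc_2+4\cc_6$ to the cycle structure, and
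the other $37$ states contribute $19\cc_1+6\cc_3$. Thus $f$ has $31$
limit cycles and is an odd permutation of $A^3$.
\end{example}

Which cycle structures occur if the degree is bounded by a constant
while $n$ grows? The following is known.
\begin{itemize}
\item Every length $L\le q^n$ occurs as a limit cycle of a feedback
shift register, by a theorem of Lempel \cite{Lem}. The feedback node is
allowed to read all $n$ variables.
\item If $q$ is a prime power, then $\cc_1+\cc_{q^n-1}$ is realized by
a linear network of degree $2$ \cite{ABG}.
\item A network of degree $d$ that is not bijective has at least about
$n/d$ states without a preimage \cite{ABG}.
\item In the model where a counter reads its digits adaptively, a
binary counter through all $2^n$ states must read linearly many bits in
total \cite{Ras}, whereas $O(\log n)$ digits suffice over odd alphabets
\cite{CDKS}. The binary lower bound comes from the fact that a cycle of
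length $2^n$ is an odd permutation.
\end{itemize}

The simplest cycle structure of all is missing from this list. Aracena,
Bridoux, Gadouleau, Guillon, Perrot, Richard and Theyssier \cite{ABG}
leave open whether Hamiltonian networks of bounded degree exist. They
record the conjecture of Aracena and Zapata that every Hamiltonian
Boolean network has degree at least $\alpha n$, for some constant
$\alpha>0$. They also give the following evidence for it, for $n\ge3$.
\begin{itemize}
\item A Hamiltonian Boolean network has degree at least $3$.
\item If its dependency graph can be made acyclic by deleting one
vertex, then it has degree $n$. For shift registers this follows from
classical parity results; see \cite{Fre}.
\item If it changes one bit at each step, then its degree is at least
logarithmic in $n$.
\end{itemize}

We show that the conjecture is false. More generally, we characterize
the cycle structures with a bounded number of limit cycles that can be
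realized with bounded degree.

\begin{theorem}\label{thm:main}
Let $q\ge2$.
\begin{enumerate}
\item For every $r\ge1$ and $\varepsilon>0$ there is a constant
$d=d(q,r,\varepsilon)$ with the following property. Let
$n,L_1,\dots,L_r$ be positive integers, and put
$\Delta=q^n-(L_1+\dots+L_r)$. If $\Delta=0$ or
$\Delta\ge2^{\varepsilon n}$, then there is a network $f:A^n\to A^n$
with
\[
\deg f\le d\qquad\text{and}\qquad \cc(f)=\cc_{L_1}+\dots+\cc_{L_r}.
\]
\item Conversely, if $d\ge1$ and $f:A^n\to A^n$ has degree at most $d$,
then $\Delta(f)=0$ or $\Delta(f)\ge2^{n/d-1}$.
\end{enumerate}
\end{theorem}

Taking $\Delta=0$ and $r\le2$, we see that a bound on the degree does
not exclude any period.

\begin{corollary}
There is a constant $d=d(q)$ such that, for all $n$ and all
$1\le L\le q^n$, some bijective network on $n$ nodes of degree at most
$d$ has a limit cycle of length $L$.
\end{corollary}

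The parity of the number of limit cycles, which underlies the negative
results for counters and shift registers, is therefore not an
obstruction for $f$. It is exactly the obstruction for $f$ and $f^{-1}$
together.

\begin{theorem}\label{thm:inverse}
Let $L_1,\dots,L_r$ be positive integers with sum $q^n$.
\begin{enumerate}
\item If $q$ is odd or $r$ is even, then there is a network $f$ with
$\cc(f)=\cc_{L_1}+\dots+\cc_{L_r}$ such that $\deg f$ and
$\deg f^{-1}$ are bounded in terms of $q$ and $r$.
\item If $q$ is even and $r$ is odd, then every network with this cycle
structure satisfies $(\deg f)^2\deg f^{-1}\ge n/6$.
\end{enumerate}
\end{theorem}

The difficulty in the constructions is that there is no spare memory.
Every state of an auxiliary register is a state of the network, and it
has to end up on the right cycle. We use several classical ideas:
first-return maps \cite{Kak}, undoing a computation by running it
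backwards \cite{Ben}, machines whose tape moves past a fixed head (see
\cite{BKS}), commutators to compute conjunctions \cite{Bar}, and the
joining of cycles by permutations of small support (see \cite{Fre}).
For even $q$ these produce only even permutations. The odd permutation
that we need is a version of Example \ref{ex:run} in which the
additions are switched on and off by a ternary counter. Changing one
sign in it gives the map that creates the transient states.

In the next section we prove the negative halves of the two theorems.
Section \ref{sec:local} develops the tools for the constructions.
Hamiltonian networks are built in Section \ref{sec:ham}, and the general
case is treated in Section \ref{sec:general}. The proofs use no results
from the cited papers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Relationship Between Degree and Dynamics}

\subsection{Transient States}
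A state without a preimage is transient, so the next theorem implies
Theorem \ref{thm:main}(2). It replaces the linear bound of \cite{ABG}
by an exponential one. The proof combines the divisibility observation
of \cite{ABG} with the standard halving argument for witness sets (see
\cite{KLRS}).

\begin{theorem}
Let $d\ge1$. If $f:A^n\to A^n$ has degree at most $d$ and is not
bijective, then at least $2^{n/d-1}$ states have no preimage.
\end{theorem}

\begin{proof}
Let $\mu(y)=|f^{-1}(y)|$ and $Y=\{y:\mu(y)\not\equiv1\pmod q\}$. The
set $Y$ is not empty, since $\mu$ vanishes somewhere. Call a subset of
$A^n$ obtained by fixing $j$ coordinates a cylinder of order $j$.

If a cylinder contains at least two points of $Y$, choose a coordinate
on which these points do not all agree, and fix it to the least
frequent of the values that they take there. The number of points of
$Y$ in the cylinder drops by at least half and stays positive. Hence
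some cylinder $V$ of order $j\le\log_2|Y|$ contains exactly one point
of $Y$, and so $\sum_{y\in V}(\mu(y)-1)\not\equiv0\pmod q$.

Membership in $f^{-1}(V)$ depends on at most $dj$ coordinates. If
$dj<n$, then $|f^{-1}(V)|$ and $|V|$ are both divisible by $q$, a
contradiction. Thus $|Y|\ge2^{n/d}$. Since $\sum_y(\mu(y)-1)=0$, there
are at least as many states with $\mu=0$ as with $\mu\ge2$. Therefore
$\mu$ vanishes on at least $|Y|/2$ states.
\end{proof}

\subsection{The Number of Limit Cycles}
A permutation of a set of even size is even if and only if it has an
even number of cycles. So the next theorem implies Theorem
\ref{thm:inverse}(2).

\begin{theorem}\label{thm:parity}
Let $q$ be even, and let $f$ be a permutation of $A^n$ with $\deg f=d$
and $\deg f^{-1}=d'$. If $n>6d^2d'$, then $f$ is even.
\end{theorem}

\begin{proof}
The graph $\dd(f)$ has at most $dn$ edges. Hence there are two vertices
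$v,w$ whose joint set $J$ of out-neighbors has at most $2d$ elements.
Let $I$ be the set of in-neighbors of $J$ in $\dd(f)$. Let $S$ consist
of $v$, $w$, the set $J$, and the in-neighbors of $I$ in $\dd(f^{-1})$.
Then $|S|\le2+2d+2d^2d'<n$.

Choose an involution of $A$ without fixed points. Applying it at $v$ or
at $w$ generates a free action of $H=\zz_2\times\zz_2$ on $A^n$. For
$g\in H$, the map $fgf^{-1}$ changes only coordinates in $J$, and their
new values depend only on the coordinates in $S$. So both $g\mapsto g$
and $g\mapsto fgf^{-1}$ are free actions of $H$ on $A^S$, extended
trivially to the other coordinates. Two free actions of a group on the
same finite set are conjugate. Hence there is a permutation $\eta$ of
$A^S$ such that $(\eta\times\id)f$ commutes with $H$. The permutation
$\eta\times\id$ is even, because $q^{n-|S|}$ is even.

Finally, a permutation that commutes with $H$ is a product of
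permutations that exchange two $H$-orbits or translate one $H$-orbit.
These consist of four and of two transpositions, respectively. So
$(\eta\times\id)f$ is even, and so is $f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Maps and Implementations}\label{sec:local}

From now on $b\ge8$ is fixed and $B=\{0,\dots,b-1\}$. We work with
state spaces of the form $Q\times B^N$, where $Q$ is a finite set. A
state consists of a \emph{control value} in $Q$ and a \emph{word} in
$B^N$, whose coordinates are called \emph{cells}. The set
$\{i\}\times B^N$ is called \emph{sheet} $i$, and $B^N$ itself is
regarded as a space with one sheet. In the end each cell will be a
group of nodes, and the control value will be stored in a few further
nodes.

Our constructions depend on $N$ and on other data, such as a cycle
length. A quantity is \emph{bounded}, or $O(1)$, if it is at most a
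constant that is independent of all these data. Statements are to be
read uniformly: the bounds in a conclusion depend only on $b$ and on
the bounds in the hypotheses. Maps are composed from right to left.

\subsection{Implementations}

\begin{definition}
A map from $Q\times B^N$ to itself is \emph{$\kappa$-local} if the new
control value, and each new cell, is a function of the old control
value and of a fixed set of at most $\kappa$ old cells. It is
\emph{local} if $\kappa$ is bounded. A permutation is \emph{bilocal} if
it and its inverse are local. A set of states is \emph{local} if
membership depends only on the control value and a bounded number of
cells.
\end{definition}

Compositions and disjoint unions of boundedly many local maps are
local.

\begin{definition}
Let $\pi$ be a permutation of $Q\times B^N$. An \emph{implementation}
of $\pi$ is a bilocal permutation $\Pi$ of $(Q\sqcup P)\times B^N$,
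with $|P|$ bounded, such that
\begin{enumerate}
\item every cycle of $\Pi$ meets $Q\times B^N$, and
\item the $\Pi$-orbit of each $u\in Q\times B^N$ passes through
$\delta(u)=O(N)$ states of $P\times B^N$ and then returns to
$Q\times B^N$ at $\pi(u)$.
\end{enumerate}
We call $\delta(u)$ the \emph{delay} of $u$, and we call $\pi$
\emph{implementable} if it has an implementation.
\end{definition}

By (1), every state of the new sheets $P\times B^N$ lies on exactly one
of the excursions in (2). In particular,
\begin{equation}\label{eq:kac}
\sum_u\delta(u)=|P|\,b^N.
\end{equation}
A permutation of some of the sheets of a space, and its implementation,
will always be extended by the identity to the other sheets. The delay
is zero there.

\begin{lemma}\label{lem:insert}
Let $F$ be a local map of $Q\times B^N$, and let $\Pi$ implement a
permutation $\pi$ of the same space. Extend $F$ by the identity to the
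new sheets. Then $F\Pi$ is local, and it is bilocal if $F$ is. Its
phase space is obtained from that of $F\pi$ by subdividing the edge
that leaves $u$ with $\delta(u)$ new states, for every $u$.
\end{lemma}

\begin{proof}
Starting from $u$, the map $F\Pi$ follows $\Pi$ through the new sheets,
because $F$ fixes them pointwise. In the step in which $\Pi$ arrives at
$\pi(u)$, the map $F$ is applied as well.
\end{proof}

We refer to this operation as \emph{inserting} $\Pi$ into $F$. The maps
$F\Pi$ and $F\pi$ have the same number of cycles, and the new states
after $u$ are transient exactly when $u$ is transient for $F\pi$.

The simplest case is to add $t$ new sheets and to permute them
cyclically together with a given sheet $i$, without changing the word.
This realizes the identity with delay $t$ on sheet $i$ and delay $0$
elsewhere. We call it \emph{attaching $t$ waiting sheets} to sheet $i$.
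Here we allow $t$ to be unbounded, since the operation turns a
$\kappa$-local map into a $(\kappa+1)$-local map whatever $t$ is. It
also preserves bilocality.

\begin{lemma}\label{lem:closure}
Bilocal permutations are implementable. Inverses and bounded products
of implementable permutations are implementable, and the delay of
$\pi'\pi$ at $u$ can be taken to be $\delta(u)+\delta'(\pi(u))$. An
implementable permutation remains so if we add cells that it ignores,
or let it act on each of boundedly many copies of the space.
\end{lemma}

\begin{proof}
If $\Pi$ implements $\pi$, then $\Pi^{-1}$ implements $\pi^{-1}$. For
the product, insert $\Pi$ into an implementation of $\pi'$. The other
statements are clear.
\end{proof}

\subsection{Scans}
Let $C\subset B$, and let $\varphi$ be a permutation of $B$ with
$\varphi(C)\cap C=\emptyset$. On $B^{\ell+1}$, consider the twisted
rotation
\[
\sigma(x_0,x_1,\dots,x_\ell)=(x_1,\dots,x_\ell,\varphi(x_0))
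\]
and the set $U=\{x:x_0\notin C\}$. The first letters of
$\sigma x,\sigma^2x,\dots$ are
\[
x_1,\dots,x_\ell,\varphi(x_0),\varphi(x_1),\dots.
\]
One of $x_1$ and $\varphi(x_1)$ lies outside $C$, so every orbit
reaches $U$ within $\ell+2$ steps. The \emph{scan} defined by
$(\varphi,C)$ is the permutation that acts on $U$ as the first-return
map of $\sigma$ and fixes all other words. Thus it rotates a word in
$U$ until the next letter outside $C$ comes to the front.

\begin{lemma}
Every scan is implementable.
\end{lemma}

\begin{proof}
Add one new sheet. Let $\Pi$ first apply $\sigma$ on the new sheet, and
then exchange the two sheets if the word lies in $U$. This map is
bilocal. A word $x\in U$ on the old sheet moves to the new sheet, is
rotated there, and comes back when it returns to $U$. Every word on the
new sheet occurs in this way, because every cycle of $\sigma$ meets
$U$.
\end{proof}

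\begin{proposition}\label{prop:small}
Every even permutation of $Q\times B^N$ that moves a bounded number of
states is implementable.
\end{proposition}

\begin{proof}
It is enough to treat $3$-cycles. We may assume that $|Q|\le3$, and
that $N=\ell+1\ge3$, since otherwise every permutation is bilocal.

We first implement one particular $3$-cycle of $B^N$. Let $\tau$ be the
scan defined by $\varphi=(0\ 1)$ and $C=\{0\}$. Let $\gamma$ apply
$(2\ 3)$ to the cell $x_0$, and put $\alpha=\tau^{-1}\gamma\tau$.
Suppose that $x_0=1$. If some letter among $x_1,\dots,x_\ell$ is
nonzero, then $\alpha$ applies $(2\ 3)$ to the first such letter and
changes nothing else. If not, then the scan stops at $\varphi(x_1)=1$,
and $\alpha$ fixes $x$. In particular, the involution $\alpha$
preserves the set $\{x_0=1\}$.

Let $\beta$ apply $(3\ 4)$ to $x_\ell$ if $x_0=1$, and do nothing
otherwise. Then $(\alpha\beta)^2$ is the identity outside $\{x_0=1\}$.
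On the words with $x_0=1$ and $(x_1,\dots,x_{\ell-1})\ne0$, the
involutions $\alpha$ and $\beta$ act on different cells and commute. On
the words $(1,0,\dots,0,x_\ell)$ they act as $(2\ 3)$ and $(3\ 4)$.
Hence $(\alpha\beta)^2$ is a $3$-cycle.

It remains to see that any triple of distinct states can be mapped to
any other by a bilocal permutation. After a permutation of the cells,
the three states are distinguished by the control value and the first
two cells. Subtract from the other cells, letterwise modulo $b$, a word
that depends on these data and makes the other cells zero in all three
states. A permutation of $Q\times B^2$ now takes the triple to a fixed
standard one.
\end{proof}

\begin{corollary}\label{cor:join}
Let $F$ be a local map. Suppose we are given a bounded odd number of
its cycles, each of which meets a sheet contained in their union. Then,
after adding a bounded number of sheets, we can replace these cycles by
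a single cycle that consists of their states and all the new states.
The resulting map is local, is bilocal if $F$ is, and agrees with $F$
on all other states.
\end{corollary}

\begin{proof}
Choose a state of each cycle on such a sheet, and let $\pi$ permute the
chosen states cyclically. Then $\pi$ is even, and $F\pi$ joins the
given cycles into one. Implement $\pi$ as a permutation of the sheets
that contain the chosen states, and insert the implementation into $F$.
\end{proof}

Next we implement counters. For a permutation $\theta$ of $B$ and a
letter $e$, let $R=R_{\theta,e}$ be the map of $B^\ell$ that applies
$\theta$ to all letters up to and including the first letter different
from $e$, or to all letters if there is none. It is a permutation, with
inverse $R_{\theta^{-1},\theta(e)}$. Define $\widehat R$ on
$B\times B^\ell$ by
\[
\widehat R(m,c)=\begin{cases}(m,Rc)&\text{if }m\ne e,\\
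(m,c)&\text{if }m=e.\end{cases}
\]

\begin{lemma}\label{lem:odometer}
The permutation $\widehat R^{\,2}$ is implementable.
\end{lemma}

\begin{proof}
Put $e'=\theta(e)$ and choose a permutation $\psi$ of $B$ with
$\psi(e')\notin\{e,e'\}$. Let $\tau$ be the scan defined by
$(\psi\theta,\{e\})$, and let $\tau'$ be the scan defined by
$(\psi,\{e'\})$. Let $\theta_0$ apply $\theta$ to the first cell, and
put
\[
R'=\theta_0^{-1}(\tau')^{-1}\theta_0\tau.
\]
This permutation is implementable, and it fixes $(m,c)$ if $m=e$. Now
let $m\ne e$ and $c=(e^j,a,w)$, where $a\ne e$ and $e^j$ denotes $j$
copies of $e$. Then
\[
\theta_0\tau(m,c)=\bigl(\theta a,\,w,\,\psi\theta m,\,(\psi e')^j\bigr)
=\tau'\bigl(\theta m,\,(e')^j,\,\theta a,\,w\bigr),
\]
so $R'(m,c)=(m,Rc)$. Thus $R'$ and $\widehat R$ differ on fewer than
$b$ words. Their squares are even permutations that differ on a bounded
number of words, and Proposition \ref{prop:small} finishes the proof.
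\end{proof}

\begin{corollary}\label{cor:E}
For $N\ge2$ there is an implementable permutation $E$ of $B^N$ that has
one cycle if $b$ is odd and two cycles if $b$ is even.
\end{corollary}

\begin{proof}
Take $\theta(a)=a+1\bmod b$ and $e=b-1$. Then $R$ adds $1$ modulo
$b^{N-1}$ to $c$, read in base $b$ with the least significant digit
first. Let $E=\theta_0\widehat R^{\,2}$. Then
$E^b(m,c)=(m,c+2(b-1))$, so the number of cycles of $E$ is
$\gcd(2(b-1),b^{N-1})=\gcd(2,b)$.
\end{proof}

\subsection{Testable Sets}
For $T\subseteq B^N$ and a permutation $\rho$ of $\zz_5$, let $\rho^T$
be the permutation of $\zz_5\times B^N$ that maps $(i,x)$ to
$(\rho(i),x)$ if $x\in T$ and fixes it otherwise.

\begin{definition}
An implementation of a permutation of $\zz_5\times B^N$ is
\emph{uniform} if the delay of $(i,x)$ is a number $\delta(x)$ that is
independent of $i$, and $\sum_x\delta(x)$ is divisible by $b^N$. The
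set $T$ is \emph{testable} if $\rho^T$ has a uniform implementation for
every even permutation $\rho$.
\end{definition}

\begin{lemma}\label{lem:test}
The following sets are testable.
\begin{enumerate}
\item Local sets.
\item Preimages of testable sets under implementable permutations of
$B^N$.
\item Complements, bounded unions and bounded intersections of testable
sets.
\item The set of words in which the first letter of $w$ outside $C$
exists, equals $a$, and has its position in $I$. Here $w$ is the
subword in a given proper subset of the cells, $I$ is any set of
positions, $C\subset B$ has at most three elements, and $a\notin C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the permutations of the form $(i,x)\mapsto(\rho_x(i),g(x))$
that have a uniform implementation. By Lemma \ref{lem:closure}, this
class is closed under inverses and bounded products. It contains
$\rho^T$ for local $T$, with delay zero, which gives (1). By
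\eqref{eq:kac} it contains $\id\times g$ for implementable $g$, and
conjugation by $\id\times g$ gives (2). For (3), we use
\[
\rho^{B^N\setminus T}=\rho^{B^N}(\rho^{-1})^T,\qquad
[\rho_1,\rho_2]^{T_1\cap T_2}=[\rho_1^{T_1},\rho_2^{T_2}],
\]
and the fact that the alternating group on five letters is generated by
commutators.

For (4), first let $I$ be the set of all positions, and call the
resulting set $T_a$. Let $m$ be a cell outside $w$. Choose
$m_0\notin C\cup\{a\}$ and a permutation $\varphi$ that fixes $m_0$ and
satisfies $\varphi(C)\cap C=\emptyset$. This is possible because
$b\ge8$. Apply the corresponding scan to $(m,w)$. If $m=m_0$, the
result begins with the first letter of $w$ outside $C$, or with $m_0$
if there is no such letter. So $T_a\cap\{m=m_0\}$ is testable by
(1)--(3). Permuting the values of the cell $m$ and taking a union, we
see that $T_a$ is testable.

For general $I$, choose $a'\notin C\cup\{a\}$, and let $\lambda$
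exchange $a$ and $a'$ in the cells of $w$ whose positions are not in
$I$. The required set is $T_a\cap\lambda^{-1}(T_a)$.
\end{proof}

\begin{corollary}\label{cor:size}
For $N\ge2$ and $0\le D<b^N$ there is a testable subset of $B^N$ with
exactly $D$ elements. The set consisting of the zero word is testable.
\end{corollary}

\begin{proof}
Write $D=\sum_{j=0}^{N-1}D_jb^{N-1-j}$ in base $b$. Take the nonzero
words whose first nonzero letter $x_j$ satisfies $x_j\le D_j$. There
are $D$ of them. Those with $j=0$ form a local set. The others form a
testable set by Lemma \ref{lem:test}, applied to
$w=(x_1,\dots,x_{N-1})$, $C=\{0\}$ and $I=\{j:a\le D_j\}$ for each
$a\ne0$. The second statement follows from the case $D=1$ by a
translation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks with a Single Limit Cycle}\label{sec:ham}

For even $b$, Theorem \ref{thm:parity} shows that we need a local
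permutation whose inverse is not local. In Example \ref{ex:run}, the
states that contain the letter $3$ lie on cycles of length $1$ or $3$.
The odd sign comes entirely from the states in which the ring of
additions is unbroken. We now run such a ring together with a ternary
counter, in such a way that the effect of every broken ring has
disappeared by the time the counter completes its cycle.

Let $N\ge7$. Let $k=3^\nu$ be the largest power of $3$ with
$2k\le N-1$, and put $J=N-1-k$, so that $k\le J<5k$. Write a word of
$B^N$ as $(m,c,y)$, where
\[
m\in B,\qquad c=(c_0,\dots,c_{J-1}),\qquad y=(y_i)_{i\in\zz_k}.
\]
Call the letters $0,1,2$ \emph{active}, and identify them with the
elements of $\ff_3$. We say that the cell $c_j$ \emph{guards} the index
$i\in\zz_k$ if
\begin{itemize}
\item $j=0$, or
\item $1\le j\le\nu$ and $i\equiv3^{j-1}\pmod{3^j}$, or
\item $j>\nu$ and $i\equiv j\pmod k$.
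\end{itemize}
The residue classes in the second item are pairwise disjoint, so each
index has at most $1+1+5=7$ guards. Moreover,
\begin{equation}\label{eq:guard}
\text{any $3^j$ cyclically consecutive indices include one that is
guarded by $c_j$.}
\end{equation}

An index $i$ is \emph{open} if $m\ne2$ and the letters in $y_{i-1}$, in
$y_i$ and in all guards of $i$ are active. Let $O_+$ and $O_-$ be the
maps of $B^N$ that make the replacements
\[
y_i\longleftarrow y_i\pm y_{i-1}\quad\text{in }\ff_3
\]
simultaneously for all open $i$, and change nothing else. Both maps are
local. Let $\widehat R$ act on $(m,c)$, with $\theta=(0\ 1\ 2)$ and
$e=2$, and put
\[
W_\pm=O_\pm\widehat R^{\,2}.
\]
None of these maps changes $m$ or the set of cells holding active
letters. Call a word \emph{exceptional} if $m\ne2$ and all letters of
$c$ and $y$ are active. Let $T_0$ be the set of words in which $m=2$,
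or $c=0$, or the first nonzero letter of $c$ is not active.

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item On the words that are not exceptional, $O_\pm^{3^J}$ is the
identity and $W_\pm$ is a permutation. Each of its cycles there
contains exactly one word of $T_0$.
\item On the exceptional words, $W_\pm$ adds $2$ to the ternary number
$c$ modulo $3^J$. Both $O_+^{3^J}$ and $W_+^{3^J}$ map $(m,c,y)$ to
$(m,c,-y)$, and $W_-^{3^J}$ maps $(m,c,y)$ to $(m,c,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Words with $m=2$ are fixed and lie in $T_0$. So fix $m\ne2$, and fix
the set of active cells. Let $j\le J$ be the length of the initial run
of active letters in $c$. The map $\widehat R^{\,2}$ adds $2$ modulo
$3^j$ to this run, read as a ternary number, and changes nothing else.
On the vector of active letters of $y$, the map $O_\pm$ acts as
$I\pm S$, where $(Sy)_i=y_{i-1}$ if $i$ is open and $(Sy)_i=0$
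otherwise. The maps $O_\pm$ and $\widehat R^{\,2}$ commute, and in
characteristic $3$ we have
\[
(I\pm S)^{3^j}=I\pm S^{3^j}.
\]
Note that $(S^ty)_i=0$ unless $i,i-1,\dots,i-t+1$ are all open.

If $j<J$, then $c_j$ is not active, and $S^{3^j}=0$ by
\eqref{eq:guard}. If $j=J$ and some letter of $y$ is not active, then
$S^k=0$, and again $S^{3^j}=0$. In both cases $O_\pm^{3^j}$ is the
identity. So every cycle of $W_\pm$ has length $3^j$, and the initial
run of $c$ takes each value once along it. The word lies in $T_0$
exactly when this value is zero. This proves (1).

In the exceptional case $S$ is the cyclic shift of $\ff_3^k$. Since $k$
divides $3^J$, we have $S^{3^J}=I$. Thus $(I+S)^{3^J}=-I$ and
$(I-S)^{3^J}=0$, which proves (2).
\end{proof}

Let $T_+$ be obtained from $T_0$ by removing the exceptional words in
which the first nonzero letter of $y$ is $2$. Let $T_-$ be obtained
from $T_0$ by removing the exceptional words with $y\ne0$. Both sets
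are testable by Lemma \ref{lem:test}, applied to $w=c$ and $w=y$ with
$C=\{0\}$ and $C=\{0,1,2\}$. An exceptional word lies in $T_0$ exactly
when $c=0$. Lemma \ref{lem:ring} therefore shows the following.
\begin{itemize}
\item The map $W_+$ is a permutation. The transient words of $W_-$ are
the exceptional words with $y\ne0$.
\item All words of $T_\pm$ are periodic for $W_\pm$, and every cycle of
$W_\pm$ contains exactly one of them.
\end{itemize}

\begin{proposition}\label{prop:gadget}
For $N\ge7$ there are local maps $F_+$ and $F_-$ with the following
properties. Each has a bounded number of sheets, among them sheets
$0,\dots,4$, and at most eight cycles.
\begin{enumerate}
\item The map $F_+$ is a permutation. If $b$ is even, it has an odd
number of cycles.
\item The map $F_-$ has $O(N3^N)$ transient states. Between $1$ and
$b\,3^N$ of them lie on sheet $0$, and none lies on sheets $1,\dots,4$.
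Every cycle of $F_-$ meets one of the sheets $1,\dots,4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a sign, and write $W=W_\pm$ and $T=T_\pm$. Let $\rho$ be the
$5$-cycle $i\mapsto i+1$ of $\zz_5$. Let $G$ be the map of
$\zz_5\times B^N$ that first applies $\rho^T$, and then applies $W$ on
sheet $0$ and $E$ on each of the sheets $1,\dots,4$.

Consider the states $(i,x)$ such that $i\ne0$ or $x$ is periodic for
$W$. Both factors of $G$ permute this set. Any other state lies on
sheet $0$ and moves by $W$ until it enters the set. So the transient
states of $G$ are the states $(0,x)$ with $x$ transient for $W$.

Let $E_T$ be the first-return map of $E$ on $T$. The first-return map
of $G$ on $\zz_5\times T$ sends $(i,x)$ to $(i+1,E_Tx)$ if $i\ne4$. It
sends $(4,x)$ to $(0,x)$, because $x$ is the only word of $T$ on its
$W$-cycle. Thus the cycles of $G$ that meet $\zz_5\times T$ correspond
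to the cycles of $E_T^4$. Since every cycle of $W$ meets $T$, the other
cycles of $G$ are copies, on sheets $1,\dots,4$, of cycles of $E$ that
avoid $T$. Each cycle of $E$ therefore accounts for at most four cycles
of $G$. So $G$ has at most eight cycles, and each meets one of the
sheets $1,\dots,4$.

Now take the plus sign and let $b$ be even. The permutation $\rho^T$,
the square $\widehat R^{\,2}$ and the union of the four copies of $E$
are even. So $G$ has the same sign as $O_+$, and hence as $O_+^{3^J}$.
By Lemma \ref{lem:ring}, the latter is a product of
\[
(b-1)\cdot3^J\cdot\frac{3^k-1}{2}
\]
disjoint transpositions. This number is odd, because $b$ is even and
$k$ is odd. Thus $G$ is an odd permutation of a set of even size, and
it has an odd number of cycles.

Finally, $G$ consists of an implementable permutation followed by the
local map that applies $O_\pm$ on sheet $0$. Let $F_\pm$ be the local
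map given by Lemma \ref{lem:insert}. All the assertions follow, since
there are at most $b\,3^N$ exceptional words and all delays are $O(N)$.
\end{proof}

\begin{theorem}
For every $q\ge2$ there is a constant $d$ such that, for every $n$,
some Hamiltonian network $f:A^n\to A^n$ has degree at most $d$.
\end{theorem}

\begin{proof}
Let $b=q^3$ and $N\ge7$. Start with $F_+$ if $q$ is even, and with an
implementation of $E$ if $q$ is odd. This is a local permutation with a
bounded odd number of cycles. By Corollary \ref{cor:join} we obtain a
local permutation with a single cycle on at most $q^t$ sheets, where
$t$ is a constant.

For $n\ge t+21$, take $N=\lfloor(n-t)/3\rfloor$, and attach waiting
sheets until there are exactly $q^{n-3N}$ sheets. The map is still a
single cycle, and it is $\kappa$-local for a constant $\kappa$. Store
the control value in $n-3N\le t+2$ nodes and each cell in three nodes.
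The resulting network has degree at most $t+2+3\kappa$. For $n<t+21$,
any Hamiltonian network has degree less than $t+21$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks with General Cycle Structure}\label{sec:general}

To prescribe lengths exactly we have to account for all delays. We
build each prescribed part of the phase space separately, together with
some surplus cycles that can be joined later without disturbing it.
Throughout this section $N\ge7$.

\begin{definition}
A \emph{block} is a local map of $Q\times B^N$ with a \emph{reserved
set} $Z$ of states, such that the following hold. A sheet is called
\emph{free} if it is disjoint from $Z$.
\begin{enumerate}
\item The complement of $Z$ is the union of a bounded number of cycles,
and each of them meets a free sheet.
\item $|Q|\le|Z|/b^N+O(1)$.
\end{enumerate}
\end{definition}

\subsection{A Cycle of Prescribed Length}

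\begin{proposition}\label{prop:cycle}
For every $L\ge1$ there is a bilocal block whose reserved set is a
cycle of length $L$. Moreover, some sheet meets this cycle in exactly
one state, and the word of this state is zero.
\end{proposition}

We call this state the \emph{port} of the block.

\begin{proof}
We first work with words of an arbitrary length $\ell\ge2$. Let $E$ act
on each sheet of $\zz_5\times B^\ell$. If $b$ is even, compose with two
transpositions, one joining the two cycles on sheet $0$ and one joining
the two cycles on sheet $1$. The result is implementable by Proposition
\ref{prop:small}. An implementation of it has at most eight cycles. One
of them, which we call $Z$, contains sheet $0$ and avoids sheets
$1,\dots,4$. Each of the others meets one of the sheets $1,\dots,4$. We
now adjust the length of $Z$ by inserting implementations of the
identity of $\zz_5\times B^\ell$. This preserves all the properties
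just listed.

Let $\rho(i)=i+1$, and let $T\subseteq B^\ell$ be testable. Write the
identity as the product
\[
(\rho^{-1})^T\circ\id\circ\rho^T.
\]
Implement the two outer factors uniformly, and implement the middle
factor by one waiting sheet attached to sheet $1$. Call the resulting
implementation of the identity $\Gamma_T$. The state of the waiting
sheet with word $x$ lies on the excursion of $(0,x)$ if $x\in T$, and
on that of $(1,x)$ otherwise. By uniformity, the total delay of
$\Gamma_T$ on sheet $0$ is congruent to $|T|$ modulo $b^\ell$.

First insert $\Gamma_{\{0\}}$. Its waiting sheet meets $Z$ only in the
state with the zero word, and this provides the port. Then insert
$\Gamma_T$, where $T$ is chosen by Corollary \ref{cor:size} so that the
length of $Z$ becomes congruent to $L$ modulo $b^\ell$. At this point
there are at most $K$ sheets, for a constant $K$ that depends only on
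$b$, and so $|Z|\le Kb^\ell$. If $L\ge Kb^\ell$, we attach
$(L-|Z|)/b^\ell$ waiting sheets to sheet $0$. This gives a bilocal
permutation $G$ on at most $K+L/b^\ell$ sheets in which $Z$ has length
exactly $L$. If $L\ge Kb^N$, we take $\ell=N$ and are done.

Suppose now that $L<Kb^N$. If $L\ge Kb^2$, choose $\ell$ with
$Kb^\ell\le L<Kb^{\ell+1}$, construct $G$ as above, and put
$Q_0=\{1,\dots,4\}$. If $L<Kb^2$, let $\ell=0$, let $G$ be a cyclic
permutation $Z$ of $L$ control values, and put $Q_0=\emptyset$. In both
cases $\ell<N$, and $G$ is a bilocal permutation of a space
$Q\times B^\ell$ with $|Q|$ bounded. The cycle $Z$ has length $L$, has
a port, and is the only cycle that avoids $Q_0\times B^\ell$.

Extend $G$ to a permutation $G'$ of $Q\times B^N$ by rotating the
remaining $N-\ell$ cells cyclically. Let $U$ be the local set of states
whose control value lies in $Q_0$ or whose last cell is nonzero. The
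only cycle of $G'$ that avoids $U$ is $Z'=Z\times\{0\}$.

Take three copies of $Q\times B^N$, called layers and indexed by
$\zz_3$. Let $H$ first move every state of $U$ to the next layer, and
then apply the identity on layer $0$, the map $G'$ on layer $1$, and
$(G')^{-1}$ on layer $2$. This permutation is bilocal. A state
$u\notin U$ on layer $0$ is fixed. A state $u\in U$ on layer $0$ passes
to layer $1$ and follows $G'$ until it returns to $U$. It then passes
to layer $2$, retraces its steps to $u$, and comes back to layer $0$.
So the first-return map of $H$ on layer $0$ is the identity, and the
only cycles of $H$ that avoid layer $0$ are the copies of $Z'$ on
layers $1$ and $2$.

Finally, insert into $H$ an implementation of the permutation that acts
as $E$ on each sheet of layer $0$. Then at most $2|Q|$ cycles meet
layer $0$, and the two copies of $Z'$ are unchanged. Reserve the copy
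on layer $1$. All sheets of layers $0$ and $2$ are free, so we have a
block. The port of $Z$ gives a port of the reserved cycle.
\end{proof}

\subsection{A Prescribed Number of Transient States}

\begin{proposition}\label{prop:transient}
There is a constant $K'$, depending only on $b$, such that for every
integer $\Delta\ge K'N3^N$ there is a block whose reserved set is its
set of transient states and has exactly $\Delta$ elements.
\end{proposition}

\begin{proof}
Let $Z_-$ be the set of transient states of the map $F_-$ of
Proposition \ref{prop:gadget}. Let $F$ be the disjoint union of $F_-$
and a block from Proposition \ref{prop:cycle}, with reserved cycle $Z$
and port $p$. The length $L$ of $Z$ will be chosen at the end. Fix a
state $z\in Z_-$ on sheet $0$ of $F_-$ and two distinct states $v,v'$
on sheet $1$ of $F_-$, and put
\[
\pi=(p\ z)(v\ v').
\]

Both $F$ and $\pi$ permute the complement of $Z_-\cup Z$. Under $F\pi$,
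the state $z$ moves to $F(p)$, then along $Z$ to $p$, and then to
$F(z)$. The $F$-orbit of $F(z)$ does not contain $z$, and it eventually
leaves $Z_-$. Every other state of $Z_-$ follows $F$ until it reaches
$z$ or leaves $Z_-$. Hence the set of transient states of $F\pi$ is
exactly $Z_-\cup Z$. Every cycle of $F\pi$ contains $v$ or $v'$, or is
a cycle of $F$ other than $Z$. So there are boundedly many cycles, and
each meets a sheet without transient states.

Regard $\pi$ as a permutation of three sheets, namely those of $p$, $z$
and $v$. As such it does not depend on $L$, because the word of $p$ is
zero. Fix an implementation of it, with delay $\delta$, and insert it
into $F$. The transient states on these three sheets are $p$ and the
states of $Z_-$ on sheet $0$. So the resulting map has $L+\Delta_0$
transient states, where
\[
\Delta_0=|Z_-|+\delta(p)+\sum_{u\in Z_-\text{ on sheet }0}\delta(u)
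=O(N3^N).
\]
The number $\Delta_0$ does not depend on $L$. Choose $K'$ so that
$\Delta_0<K'N3^N$, and take $L=\Delta-\Delta_0$. The number of sheets
is at most $L/b^N+O(1)$, so we have a block.
\end{proof}

\subsection{Assembling the Blocks}
In this subsection, bounds may also depend on $r$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose $h$ so that $b=q^h\ge8$ and $3^{1/h}<2^\varepsilon$. Let $t$ be
a constant to be chosen below, and put
\[
N=\lfloor(n-t)/h\rfloor,\qquad M=q^{n-hN}.
\]
Then $q^n=Mb^N$ and $q^t\le M<q^{t+h}$. Since $N\le n/h$, we have
$N\ge7$ and $K'N3^N\le2^{\varepsilon n}$ for all sufficiently large
$n$. For the finitely many other values of $n$, any map with the
required cycle structure will do, as its degree is at most $n$.

Call $L_1,\dots,L_r$, together with $\Delta$ if it is positive, the
\emph{parts}. Set aside a largest part $\Lambda$, so that
$\Lambda\ge q^n/(r+1)$. For each of the other parts, take the block
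given by Proposition \ref{prop:cycle} or \ref{prop:transient}. Form the
disjoint union of these blocks and an implementation of $E$, in which
nothing is reserved. If the number of unreserved cycles is even, add a
local permutation with a bounded odd number of cycles and nothing
reserved. For this we use $F_+$ if $q$ is even, and another
implementation of $E$ if $q$ is odd.

There is now a bounded odd number of unreserved cycles, and each meets
a free sheet. Join them into one cycle by Corollary \ref{cor:join}. The
reserved sets are not affected. The number of sheets is at most
\[
\frac{q^n-\Lambda}{b^N}+K''\le M-\frac{M}{r+1}+K'',
\]
where $K''$ depends only on $b$ and $r$. Choose $t$ so that
$q^t\ge(r+1)K''$. Then there are at most $M$ sheets, and we attach
waiting sheets to a free sheet until there are exactly $M$. The space
now has $q^n$ states. All unreserved states lie on one cycle, whose
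length must therefore be $\Lambda$.

If the part set aside is one of the $L_i$, the map has the required
cycle structure. If it is $\Delta$, redefine the map on one free sheet
to be constant, with a value on the reserved cycle of length $L_1$.
This keeps the map local, and it makes exactly the $\Delta$ unreserved
states transient.

The final map is $\kappa$-local for a constant $\kappa$. Store the
control value in $n-hN<t+h$ nodes and each cell in $h$ nodes. We obtain
a network on $n$ nodes of degree at most $t+h+h\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}(1)]
Follow the preceding proof with $\Delta=0$ and $\varepsilon=1$. Every
ingredient is bilocal except $F_+$, so it is enough to show that $F_+$
is not used when $n$ is large. This is clear if $q$ is odd.

Let $q$ and $r$ be even. Consider the union of the $r-1$ blocks and the
implementation of $E$, and attach waiting sheets until there are $M$
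sheets. This does not change the number of cycles, and it gives a
network $g$ on $n$ nodes for which $\deg g$ and $\deg g^{-1}$ are
bounded. For large $n$, Theorem \ref{thm:parity} shows that $g$ has an
even number of cycles. Exactly $r-1$ of them are reserved. So the
number of unreserved cycles is already odd, and $F_+$ is not added.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

We have determined what a bound on the in-degree of the dependency
graph implies about a cycle structure with boundedly many limit cycles.
It implies that the number of transient states is zero or exponentially
large, and it implies nothing else. In particular, it places no
restriction on the period of a limit cycle. Restrictions such as those
found in \cite{JLV} for conjunctive networks must come from the type of
the coordinate functions or from finer features of the graph.

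Some bound on the number $r$ of limit cycles is necessary in Theorem
\ref{thm:main}(1). There are at most $(n^dq^{q^d})^n$ networks of
degree at most $d\le n$, and at least $\binom{q^n-1}{r-1}/r!$
partitions of $q^n$ into $r$ parts. So for fixed $d$ and large $n$,
most of these partitions are not realized when $r$ is a sufficiently
large multiple of $\log n$. We do not know whether a single value of
$d$ works for all $r$ up to a small multiple of $\log n$.

We have made no attempt to optimize the constants, and they are large.
The least $d$ for which Hamiltonian Boolean networks of degree $d$
exist for all $n$ is now known to be finite. It is at least $3$ by
\cite{ABG}, and its value remains open.

Our networks also have a few nodes of very large out-degree, such as
those that store the control value. It would be interesting to know
whether a Hamiltonian Boolean network can have bounded in-degree and
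bounded out-degree at the same time. By Theorem \ref{thm:inverse}, the
inverse of such a network would still have a node that depends on a
positive fraction of all the variables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
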